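# The tensor product of two radical Banach algebras can be semisimple

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two Hilbert space operators that have positive joint spectral radius, although every operator in the norm-closed algebra they generate is quasinilpotent. The projective tensor square of this radical algebra is not radical. A quotient construction gives two non-zero radical Banach algebras whose projective tensor product is semisimple. We also give a non-quasinilpotent elementary operator on a radical Banach algebra. This answers three problems recorded by Shulman and Turovskii. Finally, we show that the classes of compactly quasinilpotent, tensor radical, finitely quasinilpotent and radical Banach algebras are all distinct.

## 1. Introduction

All algebras are complex. The *joint spectral radius* of a bounded subset $M$ of a Banach algebra is
$$\rho(M)=\lim_n\|M^n\|^{1/n},\qquad \|M^n\|=\sup\{\|a_1\cdots a_n\|:a_i\in M\}.$$
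A Banach algebra $R$ is (Jacobson) radical exactly when $\rho(a)=0$ for all $a\in R$. It is called

- *finitely quasinilpotent* if $\rho(M)=0$ for all finite $M\subset R$;
- *compactly quasinilpotent* if $\rho(M)=0$ for all compact $M\subset R$;
- *tensor radical* if $R\widehat\otimes B$ is radical for every Banach algebra $B$.

Shulman and Turovskii's theory of topological radicals records the following open problems.

**(P1)** Is every radical Banach algebra tensor radical? [ST1, §1], [ST2, §3]

**(P2)** Is every radical Banach algebra finitely, or even compactly, quasinilpotent? [ST1, §1]

**(P3)** Is an elementary operator $x\mapsto\sum_{i=1}^n a_ixb_i$ quasinilpotent whenever the $a_i$ lie in a closed radical subalgebra? [ST2, §1]

### Previous results

One has
$$\text{compactly quasinilpotent}\Rightarrow\text{tensor radical}\Rightarrow\text{finitely quasinilpotent}\Rightarrow\text{radical}.\tag{1}$$
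The first implication is [ST1, Theorem 4.29], and the other two are elementary.

The strongest general positive result we know is due to Shulman and Turovskii [ST3]. A radical Banach algebra is compactly quasinilpotent if it is *hypocompact*, that is, if every non-zero quotient contains some $a\ne0$ for which $x\mapsto axa$ is compact.

Each known negative example drops a hypothesis.

- Guinand [Gu] found two operators with positive joint spectral radius all of whose products are nilpotent. The algebra they generate is not radical.
- Golod's nil algebras [Go] give incomplete normed counterexamples to (P2). However, the completion of a nil normed algebra need not be radical [Di].
- Dixon and Müller [DM] found a Banach algebra with $\sup_{\|a\|\le1}\|a^n\|^{1/n}\to0$ whose unit ball has positive joint spectral radius. That set is not compact.

To our knowledge (P1)–(P3) have remained open.

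### New results

All three problems have negative answers.

**Theorem 1.** For every $d\ge1$ there is a Banach algebra $R$, topologically generated by $x_0,\dots,x_d$, with the following properties.

1. $\rho(M)=0$ for every $M\subset R$ with at most $d$ elements. In particular $R$ is radical. Moreover $\sup_{\|a\|\le1}\|a^n\|^{1/n}\to0$.
2. $\rho(\{x_0,\dots,x_d\})>0$.
3. The element $\sum_i x_i\otimes x_i$ of $R\widehat\otimes R$ is not quasinilpotent.
4. $R$ is topologically isomorphic to a norm-closed algebra of operators on a separable Hilbert space.

**Theorem 2.** There are non-zero radical Banach algebras $Q$ and $Q'$, each with two generators, such that $Q\widehat\otimes Q'$ is semisimple.

**Theorem 3.** There is a radical norm-closed algebra of Hilbert space operators containing elements $u,v$ and $b\neq0$ with $ubu+vbv=b$.

**Theorem 4.** None of the implications in (1) can be reversed.

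### Method and credit

Our method resembles the idea of Kissin, Shulman and Turovskii [KST] that a radical can be controlled by a descending chain of closed ideals with finite-dimensional gaps. In [KST] the existence of such a chain forces a Banach Lie algebra to be Frattini-semisimple.

Here we measure the *speed* at which products descend the chain. If the powers of every element descend superlinearly, then a norm adapted to the chain makes the whole completion radical (§2). Products of the generators can still descend only linearly, and they keep a positive joint spectral radius.

Theorem 2 uses two standard devices that also appear in [KST]: passing to an extremal ideal along a transfinite chain, and the invariance of radicals under automorphisms.

The algebra with superlinear descent is built in §3. The count of polynomial coefficients there goes back to Golod [Go], and the use of nested blocks is in the spirit of [LS] and [BY]. The minimal-rank argument in §5 is the classical one for centrally closed prime algebras [EMO]. The proofs below use only textbook facts.

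## 2. Completing along a chain

Let $A=\bigoplus_{n\ge1}A_n$ be a graded algebra. Assume that each $A_n$ is a Banach space with norm $|\cdot|$, and that $|ab|\le|a||b|$ for homogeneous $a,b$.

A *scale* is a sequence of pairs of positive integers $(k_j,N_j)_{j\ge1}$ with $N_j\ge4^jk_j$. Given a scale, put
$$\varphi(n)=\sum_{j\ge1}2^{-j}\min(n,N_j),\qquad \omega(n)=3n\,e^{\varphi(n)}\ge1 .$$
Since $\varphi$ is subadditive,
$$\sum_{i=1}^{n-1}\Big(\frac{\omega(n)}{\omega(i)\omega(n-i)}\Big)^2\le\frac19\sum_{i=1}^{n-1}\Big(\frac1i+\frac1{n-i}\Big)^2\le\frac49\cdot\frac{\pi^2}6<1.\tag{2}$$

For $p\in\{1,2\}$, the *$p$-completion* $R$ of $A$ consists of the series $a=\sum a_n$, $a_n\in A_n$, with
$$\|a\|=\Big(\sum_n\omega(n)^p|a_n|^p\Big)^{1/p}<\infty .$$
This norm is submultiplicative. For $p=1$, use $\omega(i+l)\le\omega(i)\omega(l)$. For $p=2$, apply (2) and the Cauchy–Schwarz inequality to each component of a product.

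So $R$ is a Banach algebra. The series supported in degrees $>N$ form a closed ideal $R_{>N}$. If the $A_n$ are finite-dimensional, these ideals form a chain with finite-dimensional gaps and zero intersection. Write $c_{\le N}=\sum_{n\le N}c_n$.

**Lemma 5.** Let $M$ be a subset of the unit ball of $R$, and fix $j$. Suppose that
$$\|c_{\le N_j}\|\le e^{-2^jk_j}\quad\text{for all }c\in M^{k_j}.$$
Then, with $\gamma_j=\exp(2^{-j}N_j)$,
$$\|M^n\|\le\gamma_j\big(2e^{-2^jk_j}\big)^{\lfloor n/k_j\rfloor}\quad(n\ge1),$$
and so $\rho(M)\le2e^{-2^j}$.

*Proof.* Delete the $j$-th summand from $\varphi$. The resulting function is still subadditive, so it defines another algebra norm $\|\cdot\|'$ on $R$. We have
$$\|a\|'\le\|a\|\le\gamma_j\|a\|'\quad(a\in R),\qquad \|a\|'=\gamma_j^{-1}\|a\|\quad(a\in R_{>N_j}).$$
Also $\gamma_j\ge e^{2^jk_j}$. Hence for $c\in M^{k_j}$,
$$\|c\|'\le\|c_{\le N_j}\|+\gamma_j^{-1}\le2e^{-2^jk_j}.$$
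Split a product of $n$ elements of $M$ into groups of $k_j$ factors and a remainder. Estimate it in $\|\cdot\|'$, and then return to $\|\cdot\|$. ∎

## 3. An algebra with superlinear descent

Let $X$ be a finite alphabet. Let $F_n$ be the span of the words of length $n$, so that $F_n=F_1^{\otimes n}$, and put $F=\bigoplus_{n\ge1}F_n$.

An *$(r,k)$-element* is a homogeneous component of a product $a_{i_1}\cdots a_{i_k}$, where $a_1,\dots,a_r\in F$ and $1\le i_t\le r$. A non-zero $(r,k)$-element has degree at least $k$.

Let $Z(r,k,N)\subset F_N$ be the span of the elements $ufv$ of degree $N$, where $f$ is an $(r,k)$-element and $u,v$ are words, possibly empty.

In this section $|X|=q=d+1$.

**Lemma 6.** Let $\pi:F_\ell\to E$ be a linear surjection with $\delta=\dim E>d^\ell$, and let $L\ge1$ be an integer. Put $m=Lk$ and $N=\ell m$. Then for all large $k$,
$$\dim\pi^{\otimes m}\big(Z(d,k,N)\big)\le\tfrac12\delta^m .$$

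*Proof.* Put $\theta=d^\ell/\delta<1$. Fix an integer $s>2L\ell$, to be chosen later.

*Step 1: decomposition.* A spanning element $ufv$ is a sum of terms
$$u\,a_{i_1,n_1}\cdots a_{i_k,n_k}\,v,$$
where $a_{i,n}$ is the component of $a_i$ of degree $n$. Call the $t$-th factor *short* if $n_t\le s$. At most $N/s<k/2$ factors are not short.

Let $S\subset\{1,\dots,N\}$ be the set of positions occupied by short factors. Then $|S|\ge k/2$. The maximal intervals $S_1,\dots,S_r$ of $S$ correspond to the maximal runs of short factors, and $r\le N/s+1$.

Collect the terms that have the same $S$ and the same range of indices $t$ for each run. Within such a collection, the degrees inside one run vary independently of all the other degrees. So the sum of the collection has the form
$$g_1\otimes\cdots\otimes g_r\otimes\eta.\tag{3}$$
Here $\eta$ is a tensor on the positions outside $S$. The tensor $g_h$ occupies $S_h$ and is the component of degree $|S_h|$ of $w_h(p_1,\dots,p_d)$, where $p_i=(a_i)_{\le s}$ and $w_h$ is a word in $d$ symbols with $1\le|w_h|\le|S_h|$.

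*Step 2: counting patterns.* The set $S$ and the lengths $|w_h|$ are determined by the three sets
$$\{\min S_h\}_h,\qquad\{\min S_h+|w_h|-1\}_h,\qquad\{\max S_h\}_h .$$
So they can be chosen in at most $\Sigma^3$ ways, where $\Sigma=\sum_{i\le N/s+1}\binom Ni$. Once they are fixed, the words $w_h$ can be chosen in at most $d^{|S|}$ ways.

*Step 3: one pattern.* Fix $S$ and the words $w_h$. The tensor $g_1\otimes\cdots\otimes g_r$ is a polynomial function, of degree at most $k$, of the $D=d(q+\dots+q^s)$ coefficients of $p_1,\dots,p_d$. Its values therefore span a space of dimension at most $(k+1)^D$.

Divide $\{1,\dots,N\}$ into $m$ consecutive blocks of length $\ell$, and let $b$ be the number of blocks contained in $S$. At most $2\ell r$ positions of $S$ lie outside these $b$ blocks. Hence
$$|S|\le b\ell+2\ell r,\qquad b\ge\frac k{2\ell}-2r.$$
Expand according to the letters at those leftover positions. This shows that all tensors (3) of the given pattern lie in $W\otimes F_\ell^{\otimes(m-b)}$, where $W$ lives on the $b$ blocks and
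$$\dim W\le q^{2\ell r}(k+1)^D.$$
Their images under $\pi^{\otimes m}$ span a space of dimension at most $q^{2\ell r}(k+1)^D\delta^{m-b}$.

*Step 4: summation.* Using $d^{|S|}\le d^{b\ell}q^{2\ell r}$ and summing over all patterns, we obtain
$$\delta^{-m}\dim\pi^{\otimes m}\big(Z(d,k,N)\big)\le\Sigma^3(k+1)^D\big(q^{4\ell}\theta^{-2}\big)^{N/s+1}\theta^{k/(2\ell)} .$$
Let $\mathrm H$ be the binary entropy function. For fixed $s$ and $k\to\infty$, the logarithm of the right side, divided by $k$, has upper limit at most
$$L\ell\Big(3\,\mathrm H(1/s)+\frac{\log(q^{4\ell}\theta^{-2})}s\Big)+\frac{\log\theta}{2\ell}.$$
This is negative once $s$ is large. For such an $s$ the right side tends to $0$. ∎

**Proposition 7.** There is a scale $(k_j,N_j)$ with the following property. Let $I$ be the ideal of $F$ generated by all $(d,k_j)$-elements of degree at most $N_j$, for all $j\ge1$. Then the graded algebra $A=F/I$ has $A_n\neq0$ for every $n$.

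*Proof.* We construct surjections $\pi_j:F_{N_j}\to E_j$ with $\dim E_j>d^{N_j}$. Start with $N_0=1$ and $\pi_0=\mathrm{id}$.

Given $\pi_{j-1}$, apply Lemma 6 with $\ell=N_{j-1}$ and $L=2\cdot4^j$. Choose $k=\kappa_j>N_{j-1}$ so large that the conclusion holds and $\frac12\delta^m>d^{\ell m}$. Put
$$N_j=\ell m,\qquad k_j=2\kappa_j,\qquad E_j=E_{j-1}^{\otimes m}\big/\pi_{j-1}^{\otimes m}\big(Z(d,\kappa_j,N_j)\big).$$
Let $\pi_j$ be $\pi_{j-1}^{\otimes m}$ followed by the quotient map. Then $N_j\ge4^jk_j$ and $\dim E_j>d^{N_j}$.

We claim that $\pi_J$ vanishes on $I\cap F_{N_J}$. Non-zero generators with $j>J$ have degree greater than $N_J$. So consider $ufv\in F_{N_J}$, where $u,v$ are words, $j\le J$, and $f$ is a $(d,2\kappa_j)$-element of degree at most $N_j$.

The element $f$ is a sum of products $f'f''$ of two $(d,\kappa_j)$-elements. Divide the positions into blocks of length $N_j$. The interval occupied by $f'f''$ meets at most two blocks, so one of $f',f''$ lies inside a single block. Expand the other into words. Then $uf'f''v$ becomes a sum of tensors, each having a factor in $Z(d,\kappa_j,N_j)\subset\ker\pi_j$. Since $\pi_J$ factors through a tensor power of $\pi_j$, the claim follows.

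Thus $A_{N_J}\ne0$ for all $J$. As $A$ is generated by $A_1$, every $A_n$ is non-zero. ∎

## 4. Proofs of Theorems 1 and 3

### Proof of Theorem 1

Take $X=\{x_0,\dots,x_d\}$ and let $A$ be as in Proposition 7. Make the words an orthonormal basis of $F_n$, and give $A_n$ the quotient Hilbert norm. Then $|ab|\le|a||b|$.

We identify words with their images in $A$. Computing the trace of the orthogonal projection of $F_n$ onto $(I\cap F_n)^\perp$ gives
$$\sum_{w\in X^n}|w|^2=\dim A_n\ge1.\tag{4}$$
Let $R$ be the $2$-completion of $A$. It is a separable Hilbert space, and it is topologically generated by $x_0,\dots,x_d$.

(1) Let $M$ be a subset of the unit ball with at most $d$ elements, and let $c\in M^{k_j}$. The truncation $c_{\le N_j}$ depends on only finitely many components of the elements of $M$, and these lift to $F$. So $c_{\le N_j}=0$ by the definition of $I$. Thus Lemma 5 applies for every $j$, with a bound independent of $M$. Both assertions follow.

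(2) By (4), some word of length $n$ has $\|w\|\ge|w|\ge(d+1)^{-n/2}$. Hence $\rho(\{x_0,\dots,x_d\})\ge(d+1)^{-1/2}$.

(3) The generating set of $I$ is stable under complex conjugation of coefficients. So conjugation induces an antilinear isometry $a\mapsto\bar a$ of each $A_n$ that fixes the words. The formula
$$\beta(a\otimes b)=\sum_n\langle a_n,\bar b_n\rangle$$
defines a functional of norm at most $1$ on $R\widehat\otimes R$. For $t=\sum_ix_i\otimes x_i$ we have $t^n=\sum_{w\in X^n}w\otimes w$. By (4), $\|t^n\|\ge\beta(t^n)\ge1$.

(4) Let $H=\mathbb C1\oplus R$ be the unitization with the Hilbert sum norm, and let $T_a$ be left multiplication by $a$ on $H$. Then $\|a\|\le\|T_a\|\le\sqrt2\|a\|$. ∎

### Proof of Theorem 3

Take $d=1$ and put $A_0=\mathbb C1$. For $m\ge n\geq 0$, define a positive semidefinite form on $A_n$ by
$$h_{n,m}(a,b)=\frac1{\dim A_m}\sum_{w\in X^{m-n}}\langle wa,wb\rangle .$$
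Its trace is $\sum_{v\in X^n}h_{n,m}(v,v)$, which equals $1$ by (4). So its norm is at most $1$.

By a diagonal argument, let $m\to\infty$ along a subsequence such that $h_{n,m}\to h_n$ for every $n$. Then
$$h_0(1,1)=1,\qquad \sum_{i}h_{n+1}(x_ia,x_ib)=h_n(a,b).$$
The form $\sum_nh_n(a_n,b_n)$ is bounded on $H$. It is therefore given by an operator $Y\neq0$ with
$$T_{x_0}^*YT_{x_0}+T_{x_1}^*YT_{x_1}=Y.$$

The operators
$$\begin{pmatrix}T_a^*&C\\0&T_c\end{pmatrix},\qquad a,c\in R,\quad C\in B(H),$$
form a norm-closed algebra on $H\oplus H$. Each of them is quasinilpotent, because its diagonal entries are. Take
$$u=\begin{pmatrix}T_{x_0}^*&0\\0&T_{x_0}\end{pmatrix},\qquad v=\begin{pmatrix}T_{x_1}^*&0\\0&T_{x_1}\end{pmatrix},\qquad b=\begin{pmatrix}0&Y\\0&0\end{pmatrix}.$$
Then $ubu+vbv=b\ne0$. ∎

The construction also shows that a natural form of Engel's theorem fails for Banach Lie algebras.

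**Corollary 8.** There is a norm-closed Lie algebra of quasinilpotent Hilbert space operators such that the associative algebra it generates contains a non-quasinilpotent operator.

*Proof.* On the Hilbert space $H\otimes H$, let
$$\mathfrak g=\{T_a\otimes1+1\otimes T_b:a,b\in R\}.$$
This is a Lie algebra, and evaluation at $1\otimes1$ shows that it is closed. Each of its elements is a sum of two commuting quasinilpotents, hence quasinilpotent.

The associative algebra generated by $\mathfrak g$ contains $\tau=\sum_iT_{x_i}\otimes T_{x_i}$. The Gram matrix $(\langle w,w'\rangle)_{w,w'\in X^n}$ is a real orthogonal projection of rank $\dim A_n$. Therefore
$$\|\tau^n(1\otimes1)\|^2=\omega(n)^4\sum_{w,w'}\langle w,w'\rangle^2=\omega(n)^4\dim A_n\ge1.\qquad∎$$

## 5. Proof of Theorem 2

Take $A$ from Proposition 7 with $d=1$.

**The algebras.** A graded ideal of $A$ has finite codimension exactly when it contains some $A_n$. Each $A_n$ is finite-dimensional, so the union of a chain of graded ideals of infinite codimension again has infinite codimension. By Zorn's lemma there is a maximal such ideal. Let $B$ be the quotient of $A$ by it. Then $B_n\ne0$ for all $n$, and

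$(*)$ every non-zero graded ideal of $B$ contains $B_n$ for all large $n$.

Give each $B_n$ the quotient Hilbert norm, and let $Q$ be the $2$-completion of $B$ for the same scale. As in Theorem 1, $Q$ is radical and (4) holds for $B$.

Let $Q'=\overline Q$ be the conjugate algebra, that is, the same normed ring with conjugate scalar multiplication. It is also radical. Put $C=Q\widehat\otimes\overline Q$. The functional $a\otimes\bar b\mapsto\sum_n\langle a_n,b_n\rangle$ shows, as before, that
$$t=x_0\otimes\bar x_0+x_1\otimes\bar x_1$$
is not quasinilpotent.

Suppose that $\mathcal J=\operatorname{Rad}C\ne0$. We derive a contradiction.

**Step 1: $\mathcal J$ contains a non-zero bihomogeneous element.** The torus $\mathbb T^2$ acts on $C$ by isometric automorphisms, with $(z,\zeta)$ multiplying $B_m\otimes\overline B_n$ by $z^m\zeta^n$. The action is strongly continuous, and $\mathcal J$ is closed and invariant.

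So the Fourier coefficients of an element of $\mathcal J$ lie in the spaces $\mathcal J\cap(B_m\otimes\overline B_n)$. By Fejér's theorem, a non-zero element has a non-zero Fourier coefficient.

**Step 2: $\mathcal J$ contains a non-zero bihomogeneous elementary tensor.** Let $\mathcal M$ be the span of the operators $a\mapsto uav$ on $B$, where $u,v$ are words, possibly empty.

The algebra $C$ is a closed ideal in the projective tensor product of the unitizations. Hence $\mathcal J$ is the intersection of $C$ with the radical of that larger algebra. It follows that $\mathcal J\cap(B\otimes\overline B)$ is stable under $\mathcal M$ acting on either factor.

Among the non-zero bihomogeneous elements of $\mathcal J$, choose
$$c=\sum_{i=1}^ra_i\otimes\bar b_i\in B_m\otimes\overline B_n$$
with $r$ minimal. Then the $a_i$ are linearly independent, and so are the $\bar b_i$. Suppose $r\ge2$.

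If $E\in\mathcal M$ is homogeneous and $Ea_1=0$, then $(E\otimes1)c\in\mathcal J$ has rank less than $r$. It is therefore zero, and so $Ea_2=0$. Taking homogeneous parts gives the same implication for every $E\in\mathcal M$. Thus
$$\lambda(Ea_1)=Ea_2$$
is a well-defined linear map from the graded ideal $\mathcal Ma_1$ to $B$. It preserves degrees and commutes with $\mathcal M$.

By $(*)$, the map $\lambda$ acts on some non-zero finite-dimensional space $B_N$, and so it has an eigenvalue $z$. The kernel of $\lambda-z$ is a non-zero graded ideal, so it has finite codimension. The image of $\lambda-z$ is then a finite-dimensional graded ideal, so it is zero by $(*)$. This gives $a_2=za_1$, contrary to independence. Hence $r=1$.

**Step 3.** We now have $a_1\otimes\bar b_1\in\mathcal J$. By $(*)$, $\mathcal J$ contains $B_N\otimes\overline B_N$ for large $N$. So $t^N\in\mathcal J$, which is impossible because $t$ is not quasinilpotent. ∎

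## 6. Proof of Theorem 4

By Theorem 1, a radical Banach algebra need not be finitely quasinilpotent. Two more examples are needed. Both use a countable alphabet
$$X=\{x_0\}\sqcup X_1\sqcup X_2\sqcup\cdots,$$
where each $X_j$ is finite and all letters have degree $1$.

### 6.1. Tensor radical but not compactly quasinilpotent

**Construction.** Put $W_0=x_0$ and $N_0=1$. Given a word $W_{j-1}$ of length $N_{j-1}$, put $G_j=N_{j-1}+1$. For an integer $t_j\ge 1$, set
$$\kappa_j=t_jG_j,\qquad k_j=2\kappa_j,\qquad m_j=2\cdot4^jt_j .$$
Choose $t_j$ so large that
$$2\cdot2^{\kappa_j}/t_j!\le e^{-2^jk_j}.\tag{5}$$
Let $X_j=\{x_{j,1},\dots,x_{j,m_j}\}$ and
$$W_j=W_{j-1}\,x_{j,1}\,W_{j-1}\,x_{j,2}\cdots x_{j,m_j}\,W_{j-1}.$$
The length $N_j$ of $W_j$ satisfies $N_j+1=(m_j+1)G_j$. So $(k_j,N_j)$ is a scale, and $G_j\ge2^j$.

Call a word *legal* if it is a contiguous subword of some $W_J$. Let $A_n$ be the $\ell^1$-space on the legal words of length $n$. Multiply words by concatenation, with illegal products equal to zero. Let $R$ be the $1$-completion.

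**$R$ is radical.** Let $a=\sum a_ww$ have norm $1$. Then $\mu(w)=\omega(\text{length of }w)\,|a_w|$ is a probability distribution on legal words. The norm $\|(a^{k_j})_{\le N_j}\|$ is at most the probability that $k_j$ independent $\mu$-random words concatenate to a legal word of length at most $N_j$.

Such a word contains at most one letter from $\bigcup_{i>j}X_i$. Hence either the first $\kappa_j$ or the last $\kappa_j$ of the random words concatenate to a subword of $W_j$.

Fix an occurrence of this subword in $W_j$. The $\kappa_j$ words have $t_jG_j+1$ distinct endpoints. Each copy of $W_{j-1}$ carries only $G_j$ possible endpoints, so the endpoints meet at least $t_j+1$ copies. Thus at least $t_j$ of the words contain a letter of $X_j$. Along these words, the index $i$ of the first letter $x_{j,i}$ strictly increases.

For $t_j$ prescribed words this has probability at most $1/t_j!$, by symmetry. So the total probability is at most $2\binom{\kappa_j}{t_j}/t_j!$. By (5), Lemma 5 applies to $\{a\}$ for every $j$, and $\rho(a)=0$.

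**$R$ is tensor radical.** Since $R$ is a weighted $\ell^1$-space, $R\widehat\otimes B$ is the corresponding space of $B$-valued series. Given $z=\sum w\otimes b_w$, put $a=\sum\|b_w\|w\in R$. Then $\|z^n\|\le\|a^n\|$, so $\rho(z)=0$.

**$R$ is not compactly quasinilpotent.** The set
$$K=\{0,x_0\}\cup\{2^{-j}x:\ x\in X_j,\ j\ge1\}$$
is compact. The word $W_J$ contains at most $(N_J+1)/G_j\le(N_J+1)2^{-j}$ letters from $X_j$. The corresponding product of $N_J$ elements of $K$ therefore has norm at least
$$2^{-(N_J+1)\sum_j j2^{-j}}=4^{-(N_J+1)}.$$
Hence $\rho(K)\ge1/4$.

### 6.2. Finitely quasinilpotent but not tensor radical

Now let $F_n=\ell^1(X^n)$. Define $(r,k)$-elements and $Z(r,k,N)$ as in §3. Put $Y_j=\{x_0\}\cup X_1\cup\dots\cup X_j$.

We construct functionals $f_j$ of norm $1$ on $F_{N_j}$, supported on words in $Y_j$, together with words $W_j$ such that $|f_j(W_j)|=1$. Start with $N_0=1$ and $W_0=x_0$, and let $f_0$ be the coefficient of $x_0$.

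**Parameters of step $j$.** Write
$$n=N_{j-1},\qquad L=2\cdot4^j,\qquad \Lambda=|Y_{j-1}|^{2n}.$$
Choose a multiple $G=G_j$ of $n+1$, and put $q=q_j=2\cdot16^LjG^2\Lambda$. Take $G$ so large that
$$\log(2^jq_j)\le2^{-j}G_j.\tag{6}$$
Let $X_j$ have $q$ letters, and let $V$ be their span. For a large even integer $t$, to be chosen below, put
$$m=Lt,\qquad\kappa_j=tG,\qquad k_j=2\kappa_j,\qquad N_j=(m+1)G-1 .$$
Then $N_j\ge4^jk_j$ and $k_j>N_{j-1}$.

Among the positions $1,\dots,N_j$, call the multiples of $n+1$ *separators*. The remaining positions form *blocks* of length $n$. The $m$ separators that are multiples of $G$ are called *slots*.

Define $\Phi:F_{N_j}\to V^{\otimes m}$ by applying

- $f_{j-1}$ to each block,
- the coefficient of $x_0$ to each separator that is not a slot,
- the coordinate projection onto $V$ to each slot.

**Claim.** For large $t$, $\Phi\big(Z(j,\kappa_j,N_j)\big)\neq V^{\otimes m}$.

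*Proof.* It suffices to bound the span of the vectors $\Phi(uy_1\cdots y_{\kappa_j}v)$, where $u,v$ are words and each $y_i$ is a homogeneous component of one of $j$ elements $a_1,\dots,a_j\in F$. We may assume that only letters of $Y_j$ occur.

The factors $y_i$ have $tG+1$ distinct endpoints. The slots divide the possible endpoints into groups of size $G$, so at least $t$ factors cover a slot. Fewer than $t/2$ factors cover more than $2L$ slots. We can therefore select $t/2$ factors that each cover between $1$ and $2L$ slots. Each has degree less than $(2L+1)G$.

Record the intervals occupied by the selected factors, and which $a_i$ each one comes from. The sets of their first slots and last slots can be chosen in at most $4^m$ ways. After that, each endpoint has at most $G$ choices. So the number of records is at most
$$4^m(jG^2)^{t/2}=(16^LjG^2)^{t/2}.$$

Fix a record, and expand everything outside the selected intervals into words. Each selected interval meets at most two blocks that it does not contain, in at most $2n$ positions altogether. Expand the selected factors according to the letters at these positions. Only letters of $Y_{j-1}$ contribute there, so there are at most $\Lambda^{t/2}$ choices.

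After these choices, each block not contained in a selected interval carries a single word and contributes a scalar. The image under $\Phi$ is thus a linear combination of tensors
$$\xi_1\otimes\cdots\otimes\xi_{t/2}\otimes\eta .$$
Here $\xi_h$ lives on the slots of the $h$-th selected interval, and $\eta$ lives on the at most $m-t/2$ remaining slots.

For a fixed record and fixed choices, each $\xi_h$ is a linear function of the coefficients of $a_1,\dots,a_j$ at words of length less than $(2L+1)G$. The number $D$ of these coefficients does not depend on $t$. So the tensors $\xi_1\otimes\cdots\otimes\xi_{t/2}$ span a space of dimension at most $(t+1)^D$.

Altogether, the dimension in question is at most
$$(16^LjG^2\Lambda)^{t/2}(t+1)^Dq^{m-t/2}=2^{-t/2}(t+1)^Dq^m,$$
which is less than $q^m$ for large $t$. ∎

Fix such a $t$. Choose a non-zero functional $h$ on $V^{\otimes m}$ that vanishes on $\Phi(Z(j,\kappa_j,N_j))$. Normalize it so that its largest modulus on the basis $X_j^m$ is $1$, and put $f_j=h\circ\Phi$.

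Form $W_j$ by placing $W_{j-1}$ in each block, $x_0$ in each separator that is not a slot, and a maximizing basis word in the slots. This completes step $j$.

**The algebra.** Let $I$ be the ideal generated by all $(j,k_j)$-elements of degree at most $N_j$, for all $j\ge1$. Put $A_n=F_n/\overline{I\cap F_n}$, and let $R$ be the $1$-completion.

A subset of the unit ball with $r$ elements satisfies the hypothesis of Lemma 5 for every $j\ge r$. So $R$ is finitely quasinilpotent.

We check that $f_J$ vanishes on $I\cap F_{N_J}$. Only generators with $j\le J$ have small enough degree. For such $j$, the positions $1,\dots,N_J$ form intervals of length $N_j$ separated by single positions, and $f_J$ applies $f_j$ to each of these intervals.

A generator of degree at most $N_j$ covers at most one separating position. Write it as a sum of products of two $(j,\kappa_j)$-elements. In each product, one factor lies inside a single interval. Since $f_j$ vanishes on $Z(j,\kappa_j,N_j)$, that product contributes zero.

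It follows that $\|W_J\|\ge|f_J(W_J)|=1$ in $R$.

**$R$ is not tensor radical.** Put $\mu(x_0)=1$ and $\mu(x)=(2^jq_j)^{-1}$ for $x\in X_j$. Then $\sum_x\mu(x)<\infty$. Extend $\mu$ multiplicatively to words.

Let $B$ be the $\ell^1$-algebra of the free semigroup on $X$, and let
$$z=\sum_{x\in X}\mu(x)\,x\otimes x\in R\widehat\otimes B.$$
Then $\|z^n\|=\sum_{w\in X^n}\mu(w)\|w\|$. The word $W_J$ contains at most $(N_J+1)/G_j$ letters from $X_j$. By (6),
$$\|z^{N_J}\|\ge\mu(W_J)\ge e^{-(N_J+1)} .$$
Hence $\rho(z)\ge1/e$, and $R\widehat\otimes B$ is not radical. This completes the proof of Theorem 4. ∎
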